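\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dn}{dn}
\newcommand{\Cost}{\mathrm{Cost}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\pp}{\mathsf p}

\title[A short proof of the rate of the Delsarte bound]
{A Short Proof of the Rate of the Delsarte Bound for Binary Codes and Spheres}
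\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Salmon's formula, in terms of
elliptic integrals, for the asymptotic rate of Delsarte's linear program for
binary and spherical codes.

The upper bounds use a new kind of feasible solution. Averaging along random
geodesics turns any even, nonnegative, positive definite function with little
mass in $[-s,s]$ into a feasible function at threshold $s$. The hypothesis
tolerates errors, so Chernoff's inequality replaces the representation theory
on which the original proof depends. For the lower bounds, one application of
the maximum principle to a barrier built from a Schwarz--Christoffel integral
replaces the obstacle problem.
\end{abstract}

\maketitle
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

A binary code of length $n$ and distance $d$ is a set of words in $\{0,1\}^n$,
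any two of which differ in at least $d$ places. A spherical code with
threshold $s$ is a set of unit vectors in $\mathbb R^n$ with pairwise inner
products at most $s$. In each case a linear program bounds the size of the
code~\cite{Del73,DGS77}. The feasible solutions of McEliece, Rodemich, Rumsey,
and Welch~\cite{MRRW77} and of Kabatiansky and Levenshtein~\cite{KL78} gave the
strongest asymptotic bounds until 2026, when improvements were found by
OpenAI~\cite[Chapter~2]{Ope26} and, for binary codes, by Alrabiah and
Guruswami~\cite{AG26} and Gay, Jeronimo, and Liu~\cite{GJL26}. Limits on what
the programs can prove were obtained in~\cite{Sam01,Sam04,NS05}. Salmon then
found the exact rate, first at one binary distance~\cite{Sal26a} and then in
general~\cite{Sal26b}. Here we give a simpler proof of his theorem.

Let $D_2(n,d)$ and $D_{\mathbb S}(n,s)$ be the values of the two programs,
which are recalled in Section~\ref{sec:programs}. For $0<\kappa<1$ let
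\[
 K=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-\kappa^2\sin^2\theta}},\qquad
 E=\int_0^{\pi/2}\sqrt{1-\kappa^2\sin^2\theta}\,d\theta,
\]
let $K',E'$ be the same integrals at $\kappa'=\sqrt{1-\kappa^2}$, and let
\[
 B(\kappa)=\frac14\ln\kappa+\frac{\kappa'^2KK'}{2\pi}.
\]
The answer has two binary branches and one spherical branch. Each branch
$\star\in\{+,-,\mathrm S\}$ has a threshold $s_\star(\kappa)$ and a rate
$R_\star(\kappa)$:
\begin{align*}
 s_+&=\frac{2E}\pi,&R_+&=\frac12\ln2+B(\kappa),\\
 s_-&=\frac{2(E-\kappa'^2K)}{\pi\kappa},&R_-&=\frac12\ln2-B(\kappa),\\
 s_{\mathrm S}&=\frac{K-E}{\kappa K},&
 R_{\mathrm S}&=\frac12+\frac12\ln\frac K\pi+\frac14\ln\kappa
   +\frac{K\bigl((1+\kappa^2)K'-2E'\bigr)}{2\pi}.
\end{align*}
Define $\mathcal J$ on $(0,\frac12)$ and $F_{\mathrm S}$ on $(0,1)$ by
\[
 \mathcal J\Bigl(\frac{1-s_\pm}2\Bigr)=\frac{R_\pm}{\ln2},\qquad
 \mathcal J\Bigl(\frac12-\frac1\pi\Bigr)=\frac12,\qquad
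 F_{\mathrm S}(s_{\mathrm S})=R_{\mathrm S}.
\]

\begin{theorem}[Main result; Salmon {\cite[Theorem~1.1]{Sal26b}}]\label{thm:main}
If $0<\delta<\frac12$ and $0<s<1$, then
\[
 \lim_{n\to\infty}\frac1n\log_2D_2(n,\lceil\delta n\rceil)=\mathcal J(\delta),
 \qquad
 \lim_{n\to\infty}\frac1n\ln D_{\mathbb S}(n,s)=F_{\mathrm S}(s).
\]
\end{theorem}

\begin{remark}[The upper bounds]
The feasible functions behind~\cite{Sal26b} have the classical form $(t-s)F(t)$
with $F\ge0$. Their positive definiteness rests on an exact eigenvalue
inequality, which is imported from two other works. For spheres it comes from
the highest-weight construction of~\cite[Chapter~2]{Ope26}. For binary codes it
comes from~\cite[Section~2]{Sal26a}, by way of Hecke algebras, Schur--Weyl
duality, and the Keyl--Werner theorem. We use instead
\[
 (t+s)F-\tfrac s2MF,
\]
where $M$ averages along a random geodesic from a point to its antipode. This
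function is positive definite whenever $F$ is, and its sign is controlled by a
rough estimate of where the mass of $F$ lies
(Proposition~\ref{prop:geodesic}). One short argument, Theorem~\ref{thm:model},
then replaces both imported results. We also do without the Markov--Krein
correspondence and the optimization over measures.
\end{remark}

\begin{remark}[The lower bounds]
In~\cite{Sal26b} the lower bounds come from a limit of obstacle problems. This
takes uniform Debye asymptotics and Hartogs' lemma, followed by a proof that a
potential defined by elliptic integrals of the third kind is subharmonic and
lies below the obstacle. We use the same potential only as a harmonic majorant
on a slit plane, at fixed $n$, and none of those steps is needed. We define it
through a Schwarz--Christoffel integral, from which its boundary values can be
read off.
\end{remark}

\subsection*{Relation to earlier work}

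Much of the design is Salmon's. For the lower bounds, the two estimates on the
Laplace transform, the choice of slits, the inversion that evaluates the rate,
and the mass concentration argument all come from~\cite{Sal26b}, which builds
on~\cite[Chapter~1]{Ope26} and~\cite{Sal26a}. Our formula for the potential
reflects the classical reduction of a complete integral of the third kind to
incomplete integrals of the first two kinds. For the upper bounds, the Gaussian
states, the lattice weights, and their evaluation by theta products come
from~\cite{Sal26a,Sal26b}. The idea of bounding a code rate by an entropy
difference is due to Alrabiah and Guruswami~\cite{AG26}. Kernels given by
squared Hilbert--Schmidt norms appear in~\cite[Chapter~2]{Ope26}
and~\cite{Sal26a}, and the latter truncates tensor powers by isotypic
projections. We truncate by the typical projections of quantum Shannon
theory~\cite{SW97,Hol98}. Salmon's paper on designs~\cite[Section~4]{Sal26c}
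applies generators of jump processes to such kernels in order to control the
signs of Fourier coefficients. We know of no earlier form of
Proposition~\ref{prop:geodesic}.

No result from these papers is assumed. Besides textbook facts, we quote only
Schoenberg's theorem, the extended maximum principle, and classical formulas
for Bessel, Hermite, and elliptic functions. Each is stated where it is used.

\subsection*{Use of Generative Artificial Intelligence}

The arguments and the text were produced by Claude, an AI model. They have not
been refereed or formally verified.

\section{The two Delsarte programs}\label{sec:programs}

Let $n\ge6$, and let $X\subset\mathbb R^n$ be the cube $\{\pm n^{-1/2}\}^n$ or
the sphere $S^{n-1}$, with uniform probability measure $\mu$. Let $G$ be the
group of signed permutations or $O(n)$, respectively. It acts transitively on
the pairs with a given inner product. Let $\nu$ be the law of the inner product
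of two independent points of $X$, and let $T$ be its support. We write
$d\nu=\omega(t)\,dt$, where on the cube $dt$ is counting measure on
$T=\{1-2i/n:0\le i\le n\}$. On the sphere, $\omega$ is proportional to
$(1-t^2)^{(n-3)/2}$.

The orthogonal polynomials of $\nu$, normalized by $p_j(1)=1$, are the
Krawtchouk or Gegenbauer polynomials. They satisfy $|p_j|\le1$ on $T$ and
$p_j(-t)=(-1)^jp_j(t)$. The mean of $p_j(\langle o,z\rangle)$ over the points
$z$ with $\langle y,z\rangle=t$ is $p_j(t)p_j(\langle o,y\rangle)$.

\begin{definition}[Delsarte program]
A finite sum $g=\sum_ja_jp_j$ with $a_0=1$ and all $a_j\ge0$ is
\emph{admissible}. It is \emph{feasible at $s$} if also $g\le0$ on
$T\cap[-1,s]$. Let $D_X(s)$ be the infimum of $g(1)$ over these functions. On
the sphere this is $D_{\mathbb S}(n,s)$, and on the cube
$D_X(1-2\delta)=D_2(n,\lceil\delta n\rceil)$.
\end{definition}

We call $f:T\to\mathbb R$ \emph{positive definite} if it is continuous and
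$f(\langle x,y\rangle)$ is a positive semidefinite kernel on $X$. This holds
exactly when $f=\sum_ja_jp_j$ with $a_j\ge0$ and $\sum_ja_j<\infty$, by
Schoenberg's theorem~\cite{Sch42} on the sphere and by Fourier expansion on the
cube.

\begin{lemma}[Infinite expansions]\label{lem:truncate}
If $f$ is positive definite, $f\le0$ on $T\cap[-1,s]$, and $\int f\,d\nu>0$,
then $D_X(s)\le f(1)/\int f\,d\nu$.
\end{lemma}

\begin{proof}
Remove a tail of the expansion whose coefficients sum to at most
$\varepsilon$, and subtract the constant $\varepsilon$. The result is at most
$f$, and it becomes feasible after division by $\int f\,d\nu-\varepsilon$. Let
$\varepsilon\to0$.
\end{proof}

Put $m=n$ on the cube and $m=n-2$ on the sphere, and define the entire function
\[
 \widehat g(\lambda)=\int g(t)e^{m\lambda t}\,d\nu(t).
\]
On the cube, $p_j$ is an average of characters of degree $j$ and the
exponential factors over the coordinates, so
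\begin{equation}\label{eq:cube-transform}
 \widehat p_j(\lambda)=(\cosh\lambda)^{n-j}(\sinh\lambda)^j.
\end{equation}
On the sphere, Gegenbauer's integral~\cite[\S18.17(v)]{DLMF} reads
\begin{equation}\label{eq:sphere-transform}
 \widehat p_j(\ii\eta)=\ii^j\,\Gamma\Bigl(\frac m2+1\Bigr)
 \Bigl(\frac2{m\eta}\Bigr)^{m/2}J_{j+m/2}(m\eta).
\end{equation}

\section{From a barrier to Delsarte lower bounds}\label{sec:barrier}

Fix $\kappa$ and a branch. On the cube put $(a,b)=(\kappa,1)$ for the branch
$+$ and $(a,b)=(1,\kappa)$ for the branch $-$. We use the following coordinate
$w$ and functions $\Theta$ and $W_\infty$:
\[
\begin{array}{c|c|c|c}
 X&w(\lambda)&\Theta(y)&W_\infty(w)\\ \hline
 \text{cube}&a\sinh2\lambda&\frac12\ln\frac y{2a}&\frac12\ln|w|\\[3pt]
 \text{sphere}&\pi\lambda/K&-\frac12-\frac12\ln\frac{Ky}\pi
   &\frac K\pi|\Re w|-\frac12\ln|w|
\end{array}
\]
The \emph{slits} are the set $C=\{\ii y:|y|\le\kappa\text{ or }|y|\ge1\}$ in
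the $w$-plane. Write $\|g\|_1=\int|g|\,d\nu$.

\begin{lemma}[Bounds on the slits]\label{lem:slits}
Let $g$ be admissible and $y$ real. If $w(\lambda)=\ii y$, then
\[
 |\widehat g(\lambda)|\le\|g\|_1\quad(|y|\le\kappa),\qquad
 |\widehat g(\lambda)|\le n\,g(1)\,e^{m\Theta(|y|)}\quad(|y|\ge1).
\]
For fixed $n$ and $g$, we have
$\widehat g(\lambda)=O\bigl(e^{mW_\infty(w(\lambda))}\bigr)$ as
$w(\lambda)\to\infty$.
\end{lemma}

\begin{proof}
On the cube, $w(\lambda)=\ii y$ means $e^{2\lambda}=\ii y/a\pm\sqrt{1-y^2/a^2}$.
So in both settings $|y|\le\kappa$ forces $\lambda$ to be imaginary, and the
first bound follows.

As $\sum_ja_j=g(1)$, it is enough to prove the other two bounds with $p_j$ in
place of $g$. On the cube, $|y|\ge1$ makes $e^{2\lambda}$ imaginary, and then
$|\cosh\lambda|^2=|\sinh\lambda|^2=|y|/(2a)$. For arbitrary $\lambda$ both
squares are at most $e^{2|\Re\lambda|}\le1+2|w|/a$. Now apply
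\eqref{eq:cube-transform}. On the sphere, apply \eqref{eq:sphere-transform},
where by parity we may take $\Re\eta\ge0$. Stirling's formula gives
$\Gamma(\frac m2+1)\le n(m/2e)^{m/2}$. For $v\ge0$ we have $|J_v|\le1$ on the
positive axis, and $J_v(z)=O(e^{|\Im z|})$ as $z\to\infty$ in $\Re z\ge0$
\cite[Eqs.~10.14.1 and~10.17.3]{DLMF}. These give the two bounds.
\end{proof}

\begin{definition}[Barrier]
A \emph{barrier of rate $R$ and slope $s_0>0$} is a continuous function
$W:\mathbb C\to\mathbb R$ with the following properties.
\begin{itemize}
\item[(B1)] $W$ is harmonic off $C$, $W=W_\infty+O(1)$ at infinity,
$W(\ii y)=0$ for $|y|\le\kappa$, and $W(\ii y)=R+\Theta(|y|)$ for $|y|\ge1$.
\item[(B2)] For each $s_1>s_0$ there is $\sigma>0$ such that
$W(w(\sigma+\ii\eta))\le s_1\sigma$ for all real $\eta$.
\end{itemize}
\end{definition}

We need this case of the extended maximum
principle~\cite[Theorem~3.6.9]{Ran95}: a bounded continuous function on
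$\mathbb C$ that is subharmonic off $C$ is at most its supremum on $C$.

\begin{theorem}[Lower bound from a barrier]\label{thm:barrier}
If a barrier of rate $R$ and slope $s_0$ exists and $s_0<s<1$, then
$D_X(s)\ge e^{mR}/n$ for all large $n$.
\end{theorem}

\begin{proof}
Let $g$ be feasible at $s$, and put
\[
 N_g=\max\{\|g\|_1,\ n\,g(1)e^{-mR}\},\qquad
 U(z)=e^{-mW(z)}\max\{|\widehat g(\lambda)|:w(\lambda)=z\}.
\]
On the sphere the equation $w(\lambda)=z$ has one solution. On the cube,
$|\widehat g(\lambda)|$ depends only on $e^{2\lambda}$, and the equation is
quadratic in $e^{2\lambda}$. Its two nonzero roots are continuous in $z$, and
locally holomorphic away from $\pm\ii a\in C$. Thus $U$ is continuous, and it is
subharmonic off $C$. By Lemma~\ref{lem:slits} and (B1), it is bounded and is at
most $N_g$ on $C$. The maximum principle gives
\[
 |\widehat g(\lambda)|\le N_g\,e^{mW(w(\lambda))}\qquad(\lambda\in\mathbb C).
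\]

Choose $s_1\in(s_0,s)$, and take $\sigma$ from (B2). Fourier inversion on the
line $\Re\lambda=\sigma$ gives, for $t\in T$,
\[
 |g(t)|\,\omega(t)e^{m\sigma t}
 \le n\int|\widehat g(\sigma+\ii\eta)|\,d\eta
 \le nN_g\,e^{(m-4)s_1\sigma}\int e^{4W(w(\sigma+\ii\eta))}\,d\eta.
\]
Here $\eta$ runs over $[0,\pi]$ on the cube and over $\mathbb R$ on the sphere.
The last integral does not depend on $n$ or $g$. It is finite, since on the
sphere its integrand is $O(\eta^{-2})$ by (B1). The positive part of $g$ is
supported on $t>s$, and it carries at least half of $\|g\|_1$ because
$\int g\,d\nu=1$. Hence, uniformly in $g$,
\[
 \tfrac12\|g\|_1\le\int_{t>s}|g|\,d\nu\le O(n^2)\,e^{-m\sigma(s-s_1)}N_g.
\]
For large $n$ this forces $N_g>\|g\|_1\ge1$, so $n\,g(1)e^{-mR}=N_g>1$.
\end{proof}

\section{The elliptic barrier}\label{sec:elliptic}

\begin{theorem}[Existence of the barrier]\label{thm:elliptic}
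For each branch $\star$ and each $0<\kappa<1$, there is a barrier of rate
$R_\star(\kappa)$ and slope $s_\star(\kappa)$.
\end{theorem}

We construct the barrier in the next subsection, and check (B1) and (B2) in the
one after it.

\subsection{A Schwarz--Christoffel integral}

For $\Re w>0$ put
\[
 P(w)=\sqrt{w^2+\kappa^2}\sqrt{w^2+1},\qquad c=1-\frac EK,\qquad
 \psi(w)=\int_0^w\frac{z^2+c}{P(z)}\,dz,
\]
with principal square roots. Both functions extend continuously to $\Re w\ge0$.
The value $P(\ii y)$ is real on the slits. On the \emph{gap} $\kappa<y<1$ it
equals $\ii Q(y)$, where $Q(y)=\sqrt{(y^2-\kappa^2)(1-y^2)}$. The inversion
$y\mapsto\kappa/y$ preserves the measure $dy/Q$ on the gap. Together with the
substitution $y^2=1-\kappa'^2\sin^2\theta$, this gives
\begin{equation}\label{eq:gap}
 \int_\kappa^1\frac{dy}Q=K',\qquad
 \int_\kappa^1y^2\,\frac{dy}Q=\int_\kappa^1\frac{\kappa^2}{y^2}\,\frac{dy}Q=E'.
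\end{equation}
Put $h(y)=\int_\kappa^y(u^2-c)\,du/Q(u)$. Legendre's relation
$EK'+E'K-KK'=\pi/2$ says that
\[
 h(1)=E'-cK'=\frac\pi{2K}.
\]

\begin{lemma}[Boundary values]\label{lem:psi}
We have $0<c<\kappa^2$. The value $\psi(\ii y)$ is imaginary for
$0\le y\le\kappa$, equals $-h(y)$ for $\kappa\le y\le1$, and has real part
$-\pi/(2K)$ for $y\ge1$. At infinity, $\psi(w)=w-\pi/(2K)+O(1/w)$.
\end{lemma}

\begin{proof}
Along the slits $d\psi$ is imaginary, and along the gap it is $-dh$. The
boundary values therefore follow from
\[
 \psi(\ii\kappa)
 =\ii\int_0^{\pi/2}\frac{c-\kappa^2\sin^2\theta}{\sqrt{1-\kappa^2\sin^2\theta}}
   \,d\theta=\ii(cK-K+E)=0.
\]
The integrand here must change sign, so $0<c<\kappa^2$. Since
$\psi'=1+O(w^{-2})$, we have $\psi=w+c_0+O(1/w)$. The constant $c_0$ is real
because $\psi$ is real on the real axis, and the values $\Re\psi(\ii y)$ for
$y\ge1$ identify it.
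\end{proof}

\begin{definition}[Elliptic barrier]
For $\Re w\ge0$ put
\[
 \Psi_{\mathrm S}=\psi,\qquad
 \Psi_\pm=\frac{wP(w)}{w^2+a^2}-\psi,\qquad
 W_\star(w)=\frac K\pi\,\Re\int_0^w\Psi_\star(z)\,\frac{dz}z,
\]
and extend $W_\star$ to $\mathbb C$ by reflection in the imaginary axis. We
omit the subscript when no confusion can arise.
\end{definition}

The integrand has at worst inverse square root singularities, so $W$ is
continuous. It satisfies $W(\overline w)=W(-w)=W(w)$.

\subsection{Evaluation of the rate and the slope}

\begin{lemma}[The rate]\label{lem:rate}
The function $W_\star$ satisfies \textup{(B1)} with $R=R_\star$.
\end{lemma}

\begin{proof}
At $\ii y$ with $y>0$, the tangential derivative of $W$ is
$K\Re\Psi(\ii y)/(\pi y)$ and its normal derivative is
$K\Im\Psi(\ii y)/(\pi y)$. The function $wP/(w^2+a^2)$ is imaginary on the
slits, real on the gap, and $w+O(1/w)$ at infinity. By Lemma~\ref{lem:psi}, the
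normal derivative therefore vanishes on the gap, so $W$ is harmonic off $C$ by
Schwarz reflection. The tangential derivative is $0$ for $y<\kappa$ and
$\Theta'(y)$ for $y>1$. Integrating the expansion of $\Psi(w)/w$ at infinity
gives $W=W_\infty+O(1)$. Thus (B1) holds with $R=W(\ii)-\Theta(1)$.

To compute $W(\ii)$, note that $(Q/y)^2=1+\kappa^2-y^2-\kappa^2/y^2$. We have
\[
 h(y)+h(\kappa/y)=h(1)-Q(y)/y,
\]
because the two sides agree at $y=1$ and both have derivative
$(y^2-\kappa^2/y^2)/Q$. Integrate this against $dy/y$, which is also preserved
by the inversion, and use \eqref{eq:gap}:
\[
 W_{\mathrm S}(\ii)=-\frac K\pi\int_\kappa^1h\,\frac{dy}y
 =\frac14\ln\kappa+\frac K{2\pi}\int_\kappa^1\frac{Q}{y^2}\,dy
 =\frac14\ln\kappa+\frac{K\bigl((1+\kappa^2)K'-2E'\bigr)}{2\pi}.
\]
On both binary branches $Q^2=(y^2-a^2)(b^2-y^2)$, so
\[
 W_\pm(\ii)=\frac K\pi\int_\kappa^1\frac{Q\,dy}{y^2-a^2}-W_{\mathrm S}(\ii)
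 =\frac K\pi(b^2K'-E')-W_{\mathrm S}(\ii)
 =\pm\frac{\kappa'^2KK'}{2\pi}-\frac14\ln\kappa.
\]
Subtracting $\Theta(1)$ gives $R_\star$ in all three cases.
\end{proof}

\begin{lemma}[The slope]\label{lem:slope}
The function $W_\star$ satisfies \textup{(B2)} with $s_0=s_\star$.
\end{lemma}

\begin{proof}
Let $\Re\lambda\ge0$, and on the cube let also $|\Im\lambda|\le\pi/4$. Then
$\Re w(\lambda)\ge0$ and $W(w(\lambda))=\Re\int_0^\lambda\Phi\,d\lambda$, where
\[
 \Phi=\frac{\Psi(w)}{\chi(w)},\qquad \chi_{\mathrm S}(w)=w,\qquad
 \chi_\pm(w)=\frac{\pi w}{2K\sqrt{w^2+a^2}}.
\]
The zeros of $\Psi$ and $\chi$ at $0$ cancel, as do their singularities at
$\pm\ii a$, so $\Phi$ is continuous on this closed region. Let $I$ be the
segment of the imaginary $\lambda$-axis given by $|\lambda|\le\pi/4$ on the
cube and by $|w|\le1$ on the sphere. We claim that
\begin{equation}\label{eq:claim}
 W\le0\quad\text{and}\quad\Re\Phi\le s_\star\qquad\text{on }I.
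\end{equation}
Given this, uniform continuity of $\Phi$ near $I$ shows that
$W(w(\sigma+\ii\eta))\le s_1\sigma$ for all $\ii\eta\in I$ once $\sigma$ is
small. On the cube $I$ is a full period, since $w(\lambda+\ii\pi/2)=-w(\lambda)$.
On the sphere, $W\le W_{\mathrm S}(\ii)<0$ on the rest of the axis and $\Phi$ is
bounded, so the inequality holds there too for small $\sigma$. This gives (B2).

By symmetry it suffices to prove \eqref{eq:claim} at $w=\ii y$ with $y>0$. The
upper half of $I$ corresponds to $y\le\kappa$ on the branch $+$, and to $y\le1$
on the other two. Differentiation gives
\begin{equation}\label{eq:derivatives}
 \Psi_{\mathrm S}'=\frac{c+w^2}{P},\qquad
 \Psi_\pm'=\frac{a^2(b^2-c)+(a^2-c)w^2}{(w^2+a^2)P},\qquad
 \chi_\pm'=\frac{\pi a^2}{2K(w^2+a^2)^{3/2}}.
\end{equation}

Suppose $y<\kappa$. Then $W=0$. The functions $\Psi$ and $\chi$ are imaginary
on this segment and vanish at $0$. By Cauchy's mean value theorem,
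$\Phi=\Psi'(\ii u)/\chi'(\ii u)$ for some $0<u<y$. This ratio is
\[
 \frac{c-u^2}{\sqrt{(\kappa^2-u^2)(1-u^2)}}\quad\text{(sphere)},\qquad
 \frac{2K}\pi\cdot\frac{b^2-c-(1-c/a^2)u^2}{\sqrt{b^2-u^2}}\quad\text{(cube)}.
\]
At $u=0$ it equals $s_\star$. As functions of $u^2$, the numerator is affine
and the denominator is concave. So the inequality
``numerator $\le s_\star\cdot$ denominator'' holds on $[0,\kappa]$ if it holds
at $u=\kappa$. On the branches $\mathrm S$ and $-$ the numerator is negative
there, since $c-\kappa^2<0$ and $-c\kappa'^2<0$. On the branch $+$ the
inequality reads $\kappa'K\le E$. Now \eqref{eq:gap} and
$y^2+\kappa^2/y^2\ge2\kappa$ give $\kappa K'\le E'$ for every modulus, and we
apply this at $\kappa'$.

Suppose $\kappa<y<1$, on the branch $\mathrm S$ or $-$. Then $\Psi$ is real and
$\chi$ is imaginary, so $\Re\Phi=0$. The numerator of $\Psi'$ in
\eqref{eq:derivatives} is negative at $y=\kappa$ and decreases in $y$. Since
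$P=\ii Q$, it follows that $\Psi(\ii y)$ decreases from $\Psi(\ii\kappa)=0$.
Hence $W(\ii y)$ decreases from $0$. This proves \eqref{eq:claim}, the
endpoints following by continuity.
\end{proof}

Lemmas~\ref{lem:rate} and~\ref{lem:slope} prove Theorem~\ref{thm:elliptic}.

\section{Asymptotic upper bounds}\label{sec:upper}

\subsection{Upper bounds from geodesic averaging}

\begin{proposition}[Geodesic averaging]\label{prop:geodesic}
Let $0<s<1$. Let $F\ne0$ be even, nonnegative, and positive definite, and
suppose that
\begin{equation}\label{eq:small-mass}
 \omega(t)F(t)\le\frac1{4(n+1)}\int_{|u|>s}F(u)\,d\nu(u)
 \qquad(t\in T,\ |t|\le s).
\end{equation}
Then
\[
 D_X(s)\le\frac4s\cdot\frac{F(1)}{\int F\,d\nu}.
\]
\end{proposition}

\begin{proof}
On the sphere, a geodesic from $y$ to $-y$ is half of a great circle. On the
cube, it is a sequence of $n+1$ vertices obtained by changing the coordinates
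of $y$ one at a time. Choose such a geodesic uniformly, and then a uniform
point $z$ on it. Let $M$ be the Markov operator of the step $y\mapsto z$. By
$G$-invariance, $M$ is a mixture of means over the sets
$\{z:\langle y,z\rangle=t\}$, so it is self-adjoint on $L^2(\mu)$. Fix $o\in X$,
and regard functions on $T$ as functions of $\langle o,\cdot\rangle$. Then
$Mp_j=r_jp_j$ with $r_0=1$ and $|r_j|\le1$. In particular $MF$ is continuous
and nonnegative, and $F-\frac12MF$ is positive definite. So is $tF$, as a
product of positive definite functions. Hence
\[
 f=tF+s\bigl(F-\tfrac12MF\bigr)=(t+s)F-\tfrac s2MF
\]
is positive definite. Clearly $f\le0$ for $t\le-s$, and $f(1)\le2F(1)$. Since
$F$ is even, $\int f\,d\nu=\frac s2\int F\,d\nu$. By Lemma~\ref{lem:truncate},
it remains to show that $f\le0$ for $|t|\le s$. For this it is enough that
$MF\ge4F$ there.

Let $I\subseteq[-s,s]$ be an interval, and put $|I|=\int_{I\cap T}dt$. Suppose
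$|\langle o,y\rangle|>s$. Along any geodesic from $y$ to $-y$, the function
$\langle o,\cdot\rangle$ ends at the negative of its initial value, so it
crosses all of $[-s,s]$. On the cube it moves in steps of $2/n$ and takes every
value in $I\cap T$. On the sphere it is $1$-Lipschitz, so it lies in $I$ along
arcs of total length at least $|I|$, out of $\pi\le n+1$. In both cases
$M\mathbf 1_I(y)\ge|I|/(n+1)$. By self-adjointness,
\[
 \int_IMF\,d\nu=\int F\cdot M\mathbf 1_I\,d\mu
 \ge\frac{|I|}{n+1}\int_{|u|>s}F\,d\nu.
\]
Shrinking $I$ to a point and using \eqref{eq:small-mass} gives $MF\ge4F$.
\end{proof}

\subsection{From density operators to positive definite functions}

Let $(\Omega,\pp)$ be $\{\pm1\}$ with the uniform measure for the cube, and
$\mathbb R$ with the standard Gaussian measure for the sphere. In both cases,
if $x$ has law $\pp^n$, then $\bar x=x/|x|$ is uniform on $X$. We write
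$\|\cdot\|_2$ for the Hilbert--Schmidt norm. A density operator is a positive
operator $\rho$ of trace one, and its entropy is $\Ent\rho=-\tr\rho\ln\rho$.

\begin{definition}[Model]
A \emph{model} consists of a separable Hilbert space $\mathcal E$ and density
operators $\rho$ on $L^2(\Omega,\pp;\mathcal E)$ and $\tau$ on $\mathcal E$,
with trace-class square roots, such that every diagonal block $\rho(x,x)$
equals $\tau$. Precisely, the operator-valued kernel of $S=\rho^{1/2}$ satisfies
\begin{equation}\label{eq:model}
 \int S(x,y)S(x,y)^*\,d\pp(y)=\tau\qquad(x\in\Omega).
\end{equation}
Thus $\|S(x,y)\|_2^2\,d\pp(x)\,d\pp(y)$ is a probability measure with both
marginals equal to $\pp$. Put
\[
 \Corr=\iint xy\,\|S(x,y)\|_2^2\,d\pp(x)\,d\pp(y),\qquad
 \Cost=\Ent\rho-\Ent\tau.
\]
\end{definition}

\begin{theorem}[Upper bound from a model]\label{thm:model}
If a model has $0<s<\Corr$, then
\[
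 \limsup_{n\to\infty}\frac1n\ln D_X(s)\le\Cost.
\]
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$ and $s<s_1<s_2<\Corr$. Call a quantity \emph{negligible} if
it decays exponentially in $n$. In this proof $S$ denotes the square root of
$\rho^{\otimes n}$, acting on $L^2(\Omega^n,\pp^n;\mathcal E^{\otimes n})$, and
$x,y$ range over $\Omega^n$. Under the density $\|S(x,y)\|_2^2$, the pairs
$(x_i,y_i)$ are independent and identically distributed. The variables $x_i^2$,
$y_i^2$, and $x_iy_i$ have means $1$, $1$, and $\Corr$, and finite moment
generating functions near zero. By Chernoff's inequality, the event
$\langle\bar x,\bar y\rangle\le s_2$ has negligible probability.

\emph{Truncation.} Let $\Pi$ be the spectral projection of $\rho^{\otimes n}$
for the eigenvalues at least $e^{-n(\Ent\rho+\varepsilon)}$. Let $\Pi'$ be that
of $\tau^{\otimes n}$ for the eigenvalues at most
$e^{-n(\Ent\tau-\varepsilon)}$, and let it act pointwise on functions. By
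\eqref{eq:model},
\[
 \|S(1-\Pi)\|_2^2=\tr\rho^{\otimes n}(1-\Pi),\qquad
 \|(1-\Pi')S\|_2^2=\tr\tau^{\otimes n}(1-\Pi').
\]
Draw $n$ independent eigenvectors of $\rho$, each with probability equal to its
eigenvalue $r$. The first trace is the probability that the average of $-\ln r$
exceeds its mean $\Ent\rho$ by more than $\varepsilon$. As
$\mathbb E\,r^{-1/2}=\tr\rho^{1/2}<\infty$, it is negligible by Chernoff's
inequality. The second trace is negligible for the same reason. Therefore
$\widetilde S=\Pi'S\Pi\Pi'$ is within a negligible distance of $S$:
\[
 \|S-\widetilde S\|_2\le2\|(1-\Pi')S\|_2+\|S(1-\Pi)\|_2.
\]

Define $S_x\varphi=\int S(x,y)\varphi(y)\,d\pp^n(y)$, so that
$S_xS_x^*=\tau^{\otimes n}$. Let $V\succeq0$ be the inverse of $S$ on the range
of $\Pi$, extended by zero. Then $S\Pi=SVS$, so $\widetilde S$ has kernel
$\Pi'S_xVS_y^*\Pi'$. Put
\[
 \mathcal K(x,y)=\|\Pi'S_xVS_y^*\Pi'\|_2^2=\tr(\Gamma_x\Gamma_y),\qquad
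 \Gamma_x=V^{1/2}S_x^*\Pi'S_xV^{1/2}.
\]
The two expressions show that $\mathcal K$ is nonnegative and positive
semidefinite. It is bounded by
\[
 \|\Pi'S_x\|^2\,\|V\|^2\,\|S_y\|_2^2
 \le e^{-n(\Ent\tau-\varepsilon)}e^{n(\Ent\rho+\varepsilon)}
 =e^{n(\Cost+2\varepsilon)}.
\]
By Cauchy--Schwarz, its $L^1$ distance from $\|S(x,y)\|_2^2$ is at most
$2\|S-\widetilde S\|_2$. So the total mass of $\mathcal K$ tends to $1$, and
its mass on $\langle\bar x,\bar y\rangle\le s_2$ is negligible.

\emph{Symmetrization.} For $u,v\in X$ let $\phi(u,v)$ be the multiple of
$e^{n^2\langle u,v\rangle}$ with $\int\phi(u,v)\,d\mu(v)=1$. A ball of fixed
radius in $X$ has measure $e^{-O(n)}$, so $\phi(u,\cdot)$ has negligible mass
outside any ball of fixed radius about $u$. Using Haar measure on $G$, define
\[
 F_0(\langle u,v\rangle)=\int_G\iint
 \phi(Ou,\bar x)\,\mathcal K(x,y)\,\phi(Ov,\bar y)\,d\pp^n(x)\,d\pp^n(y)\,dO,
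\]
and let $F$ be the even part of $F_0$. Both functions are positive definite and
take values in $[0,e^{n(\Cost+2\varepsilon)}]$. The measure $F_0\,d\nu$ arises
from $\mathcal K$ by moving $\bar x$ and $\bar y$ independently according to
$\phi$ and taking the inner product. Hence $\int F\,d\nu\to1$, while
$\int_{|t|\le s_1}F\,d\nu$ is negligible.

It follows that $\omega F$ is negligible, uniformly on $|t|\le s$. On the cube,
$\omega(t)F(t)$ is a single term of the last integral. On the sphere, $\ln\phi$
is $n^2$-Lipschitz in each variable, so $\ln F(\cos\theta)$ is $n^2$-Lipschitz
in $\theta$. Then $\ln(\omega F)$ is $O(n^2)$-Lipschitz on $[-s_1,s_1]$, and
there $\omega F$ is at most $O(n^2)$ times its integral. Thus
\eqref{eq:small-mass} holds for large $n$. Proposition~\ref{prop:geodesic}
gives $D_X(s)=O(e^{n(\Cost+2\varepsilon)})$, and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{Gaussian models}

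We now write down the bosonic and fermionic states of~\cite{Sal26b} as models.
The notation is as follows; the last column is used in the next subsection.
\[
\begin{array}{c|c|c|c|c}
 X&\text{range of }\xi&\alpha(\xi)&Z(\xi)&v(\xi)\\ \hline
 \text{cube}&\xi\ge0&\tanh^2\xi&1+e^{-2\xi}&\sech\xi\\[2pt]
 \text{sphere}&\xi>0&1/\sinh^2\xi&(1-e^{-2\xi})^{-1}&\cosh\xi/\sinh^2\xi
\end{array}
\]
Put $H(\xi)=(1-\xi\partial_\xi)\ln Z(\xi)$. This is the entropy of the
distribution $e^{-2k\xi}/Z(\xi)$, where $k\in\{0,1\}$ on the cube and
$k\in\{0,1,2,\ldots\}$ on the sphere.

\begin{proposition}[Gaussian models]\label{prop:gaussian}
Let $N\ge2$, let $A=\diag(\alpha(\xi_1),\ldots,\alpha(\xi_N))$, and let
$\gamma\in\mathbb R^N$ be a unit vector. Write the eigenvalues of the
compression $A_\gamma$ of $A$ to $\gamma^\perp$ as
$\alpha(\eta_1),\ldots,\alpha(\eta_{N-1})$. Then there is a model with
\[
 \Corr=\sum_{j=1}^N\gamma_j^2\sech\xi_j,\qquad
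 \Cost=\sum_{j=1}^NH(\xi_j)-\sum_{j=1}^{N-1}H(\eta_j).
\]
\end{proposition}

\begin{proof}
\emph{The sphere.} Mehler's formula~\cite[Eq.~18.18.28]{DLMF} says that, for
$\theta,\beta>0$, the kernel
\[
 \exp\Bigl(-\theta\,\frac{(u^2+u'^2)\cosh\beta-2uu'}{\sinh\beta}\Bigr)
\]
is a positive multiple of $\sum_{k\ge0}e^{-k\beta}\mathsf h_k(u)\mathsf h_k(u')$,
where the orthonormal basis $(\mathsf h_k)$ of $L^2(\mathbb R)$ depends only on
$\theta$. Define an operator on $L^2(\mathbb R^N)$ by the kernel
\[
 \rho_A(u,u')=(2\pi)^{-N/2}
 \exp\Bigl(-\frac{|u|^2+|u'|^2}4-\frac{(u-u')^{\mathsf T}A(u-u')}8\Bigr).
\]
It is a product of Mehler kernels with $\beta=2\xi_j$ and
$\theta=\frac14\coth\xi_j$, and its diagonal is the standard Gaussian density.
So it is a density operator of entropy $\sum_jH(\xi_j)$. Its square root is of
trace class and is obtained by halving each $\beta$. Therefore
$\rho_A^{1/2}(u,u')^2$ is the density of $N$ independent Gaussian pairs
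$(u_j,u_j')$, with standard marginals and correlations $\sech\xi_j$.

Write $u=x\gamma+\tilde u$ with $\tilde u\in\gamma^\perp$, and put
$\mathcal E=L^2(\gamma^\perp)$. Division by $(2\pi)^{-1/4}e^{-x^2/4}$
identifies $L^2(\mathbb R^N)$ with $L^2(\Omega,\pp;\mathcal E)$. Since
\[
 \rho_A(x\gamma+\tilde u,\,x\gamma+\tilde u')
 =(2\pi)^{-1/2}e^{-x^2/2}\,\rho_{A_\gamma}(\tilde u,\tilde u'),
\]
we have a model with $\tau=\rho_{A_\gamma}$, whose entropy is
$\sum_jH(\eta_j)$. Its correlation is
$\mathbb E\langle\gamma,u\rangle\langle\gamma,u'\rangle=\sum_j\gamma_j^2\sech\xi_j$.

\emph{The cube.} Let $\mathsf a_1,\ldots,\mathsf a_N,\mathsf b_1,\ldots,\mathsf b_N$
be pairwise anticommuting Hermitian involutions of $\mathbb C^{2^N}$. The
Hermitian involutions $\mathsf z_j=\ii\mathsf a_j\mathsf b_j$ commute. Moreover
$\mathsf a_j$ anticommutes with $\mathsf z_j$ and commutes with the other
$\mathsf z_k$, so each pattern of signs occurs once in their joint spectrum.
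For a real $N\times N$ matrix $L$ put
\[
 \varrho_L=2^{-N}\sum_{|I|=|J|}\ii^{|I|^2}\det(L_{I,J})\,\mathsf a_I\mathsf b_J,
\]
where $I,J\subseteq\{1,\ldots,N\}$ and $\mathsf a_I,\mathsf b_J$ are products
in increasing order. For diagonal $L$ this is
$\prod_j\frac12(1+L_{jj}\mathsf z_j)$. If $O,O'$ are orthogonal, then
$O\mathsf a,O'\mathsf b$ satisfy the same relations as $\mathsf a,\mathsf b$,
and $(O\mathsf a)_I=\sum_{I'}\det(O_{I,I'})\mathsf a_{I'}$. By Cauchy--Binet,
replacing $(L,\mathsf a,\mathsf b)$ by
$(OLO'^{\mathsf T},O\mathsf a,O'\mathsf b)$ leaves $\varrho_L$ unchanged. So if
$L$ has singular values $\tanh\zeta_j$, then $\varrho_L$ is a density operator
of entropy $\sum_jH(\zeta_j)$.

Take $L=A^{1/2}$, $\rho=\varrho_L$, and the involution
$\mathsf x=\sum_j\gamma_j\mathsf a_j$. The unitary
$\mathsf z_1\cdots\mathsf z_N$ commutes with $\rho$ and exchanges the two
eigenspaces of $\mathsf x$. Use it to identify both with one space
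$\mathcal E$. Then $\mathbb C^{2^N}$ becomes $L^2(\Omega,\pp;\mathcal E)$, the
operator $\mathsf x$ becomes multiplication by $x$, and we have a model with
\[
 \tfrac12(\rho+\mathsf x\rho\mathsf x)=\tfrac12\tau\oplus\tfrac12\tau.
\]
Choose $O$ with first row $\gamma^{\mathsf T}$, so that $\mathsf x$ is one of
the generators. Conjugation by $\mathsf x$ negates the monomials of $\rho$ that
contain $\mathsf x$ and fixes the others. The left side is thus
$\varrho_{(1-\gamma\gamma^{\mathsf T})L}$. The matrix
$(1-\gamma\gamma^{\mathsf T})L$ has singular values $0$ and $\tanh\eta_j$.
Comparing entropies and using $H(0)=\ln2$ gives $\Ent\tau=\sum_jH(\eta_j)$.

Finally, $S=\prod_j(2\cosh\xi_j)^{-1/2}e^{\xi_j\mathsf z_j/2}$. Conjugation by
$\mathsf a_j$ changes the sign of the $j$th exponent only, so
$\tr(S\mathsf a_jS\mathsf a_j)=\sech\xi_j$. For $k\ne j$, conjugation by
$\mathsf z_j$ shows that $\tr(S\mathsf a_jS\mathsf a_k)=0$. Hence
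$\Corr=\tr(S\mathsf xS\mathsf x)=\sum_j\gamma_j^2\sech\xi_j$.
\end{proof}

\subsection{Lattices and elliptic integrals}

Fix $\kappa$ and a branch, and put $\ell=\pi K'/K$. Let $\Lambda=\ell\mathbb Z$
on the branch $+$, and $\Lambda=\ell(\mathbb Z+\frac12)$ on the other two. Let
$\xi_1<\xi_2<\cdots$ be the nonnegative points of $\Lambda$. Apply
Proposition~\ref{prop:gaussian} to $\xi_1,\ldots,\xi_N$, with $\gamma_j^2$
proportional to $v(\xi_j)$, except that the weight of the point $0$ is halved.
Denote the resulting correlation and cost by $\Corr_N$ and $\Cost_N$.

\begin{lemma}[Limit of the lattice models]\label{lem:limit}
We have
\begin{equation}\label{eq:limits}
 \lim_{N\to\infty}\Corr_N
 =\frac{\sum_{\xi\in\Lambda}v(\xi)\sech\xi}{\sum_{\xi\in\Lambda}v(\xi)},\qquad
 \limsup_{N\to\infty}\Cost_N\le\sum_{j\ge1}\bigl(H(\xi_j)-H(\xi_j+\ell/2)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
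The series converge geometrically, and the first limit is immediate. For $r>0$
outside $\Lambda$, the addition formulas give
\[
 \frac{v(\xi)}{\alpha(r)-\alpha(\xi)}
 =\beta(r)\Bigl(\frac1{\sinh(r-\xi)}+\frac1{\sinh(r+\xi)}\Bigr),
\]
where $\beta(r)=\cosh^2r/(2\sinh r)$ on the cube and $\beta(r)=-\frac12\sinh r$
on the sphere. So $\gamma^{\mathsf T}(\alpha(r)-A)^{-1}\gamma$ is a multiple of
\[
 Y_N(r)=\sum_{\xi\in\Lambda,\ |\xi|\le\xi_N}\frac1{\sinh(r-\xi)}.
\]
If $Y_N(r)=0$, then $(\alpha(r)-A)^{-1}\gamma$ lies in $\gamma^\perp$ and is an
eigenvector of $A_\gamma$ with eigenvalue $\alpha(r)$. For $j<N$, the function
$Y_N$ decreases from $+\infty$ to $-\infty$ on $(\xi_j,\xi_{j+1})$. Its zeros in
these $N-1$ intervals are therefore $\eta_1,\ldots,\eta_{N-1}$.

The sum over all of $\Lambda$ is also strictly decreasing on
$(\xi_j,\xi_{j+1})$. It vanishes at the midpoint, where its terms cancel in
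pairs. Hence $\eta_j\to\xi_j+\ell/2$ for each fixed $j$. Since $H\ge0$, Fatou's
lemma gives $\liminf_N\sum_jH(\eta_j)\ge\sum_jH(\xi_j+\ell/2)$.
\end{proof}

\begin{lemma}[Evaluation of the lattice sums]\label{lem:sums}
The right sides in \eqref{eq:limits} equal $s_\star(\kappa)$ and
$R_\star(\kappa)$.
\end{lemma}

\begin{proof}
Put $\mathsf d=2K/\pi$ and $q=e^{-\ell}$. The three denominators are
\[
 \sum_{\xi\in\ell\mathbb Z}\sech\xi=\mathsf d,\qquad
 \sum_{\xi\in\ell(\mathbb Z+\frac12)}\sech\xi=\mathsf d\kappa,\qquad
 \sum_{\xi\in\ell(\mathbb Z+\frac12)}\frac{\cosh\xi}{\sinh^2\xi}
 =\sum_{k\ge0}\frac{2(2k+1)}{\sinh((k+\frac12)\ell)}=\mathsf d^2\kappa.
\]
These are Jacobi's Fourier series for $\dn$, $\operatorname{cn}$, and
$\operatorname{sn}'$ at the origin~\cite[Eqs.~22.11.1--22.11.3]{DLMF}. The third
sum has been rearranged using
$\cosh\xi/\sinh^2\xi=2\sum_{k\ge0}(2k+1)e^{-(2k+1)|\xi|}$. For the numerators we
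use
\[
 \sum_{\xi\in\ell(\mathbb Z+\frac12)}\frac1{\sinh^2(\xi+\ii u/\mathsf d)}
 =\mathsf d^2\Bigl(\dn^2u-\frac EK\Bigr).
\]
This is the identity $\partial_u^2\ln\theta_4(u/\mathsf d,q)=\dn^2u-E/K$
combined with the product formula for
$\theta_4$~\cite[\S22.16(ii) and \S20.5(i)]{DLMF}. At $u=K+\ii K'$, $K$, and
$0$, where $\dn u=0$, $\kappa'$, and $1$, it shows that the numerators on the
branches $+$, $-$, and $\mathrm S$ are
\[
 \mathsf d^2E/K,\qquad \mathsf d^2(E/K-\kappa'^2),\qquad \mathsf d^2(1-E/K).
\]
The three quotients are $s_+$, $s_-$, and $s_{\mathrm S}$.

Put $\mathcal D=1-\ell\partial_\ell$. Each $\xi_j$ is a fixed multiple of
$\ell$, so the entropy sum is
$\mathcal D\ln\prod_j\bigl(Z(\xi_j)/Z(\xi_j+\ell/2)\bigr)$. On the branches
$+$, $-$, and $\mathrm S$ this product is $2\mathcal P_1$, $1/\mathcal P_1$, and
$\mathcal P_2$, where Jacobi's
formulas~\cite[\S20.4(i) and \S20.9(i)]{DLMF} give
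\[
 \mathcal P_1=\prod_{k\ge1}\frac{1+q^{2k}}{1+q^{2k-1}}
 =\Bigl(\frac\kappa{4q^{1/2}}\Bigr)^{1/4},\qquad
 \mathcal P_2=\prod_{k\ge1}\frac{1-q^{2k}}{1-q^{2k-1}}
 =\Bigl(\frac{K\kappa^{1/2}}{\pi q^{1/4}}\Bigr)^{1/2}.
\]
We have $\mathcal D\ln q=0$. The standard derivatives~\cite[\S19.4(i)]{DLMF}
\[
 \frac{dK}{d\kappa}=\frac{E-\kappa'^2K}{\kappa\kappa'^2},\qquad
 \frac{d\ell}{d\kappa}=-\frac{\pi^2}{2\kappa\kappa'^2K^2}
\]
give $\mathcal D=1+\frac2\pi\kappa\kappa'^2KK'\partial_\kappa$, and in
particular $\frac14\mathcal D\ln\kappa=B(\kappa)$. The binary sums are therefore
$\frac12\ln2\pm B(\kappa)=R_\pm$. The spherical sum is
\[
 B(\kappa)+\frac12\ln\frac K\pi+\frac{K'(E-\kappa'^2K)}\pi,
\]
which becomes $R_{\mathrm S}$ on substituting $EK'=\pi/2+KK'-E'K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each branch and each $\kappa$, Theorems~\ref{thm:barrier}
and~\ref{thm:elliptic} give
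\begin{equation}\label{eq:lower}
 \liminf_{n\to\infty}\frac1n\ln D_X(s)\ge R_\star(\kappa)
 \qquad(s_\star(\kappa)<s<1).
\end{equation}
Theorem~\ref{thm:model} and Lemmas~\ref{lem:limit} and~\ref{lem:sums} give
\begin{equation}\label{eq:upper}
 \limsup_{n\to\infty}\frac1n\ln D_X(s)\le R_\star(\kappa)
 \qquad(0<s<s_\star(\kappa)).
\end{equation}

It remains to see that the rate is a continuous function of the threshold on
all of $(0,1)$. With $\Delta=\sqrt{1-\kappa^2\sin^2\theta}$ and integrals over
$[0,\pi/2]$,
\[
 s_+=\frac2\pi\int\Delta\,d\theta,\qquad
 s_-=\frac{2\kappa}\pi\int\frac{\cos^2\theta}\Delta\,d\theta,\qquad
 s_{\mathrm S}=\kappa\,\frac{\int\Delta^{-1}\sin^2\theta\,d\theta}
   {\int\Delta^{-1}\,d\theta}.
\]
As $\kappa$ runs from $0$ to $1$, the threshold $s_+$ decreases strictly from
$1$ to $2/\pi$, and $s_-$ increases strictly from $0$ to $2/\pi$. Both $R_\pm$
tend to $\frac12\ln2$ as $\kappa\to1$, since $\kappa'^2K\to0$. Raising $\kappa$
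multiplies the weight $\Delta^{-1}$ by an increasing function of $\theta$, so
$s_{\mathrm S}$ increases strictly; it runs from $0$ to $1$ because
$K\to\infty$. Thus $\mathcal J$ and $F_{\mathrm S}$ are well defined and
continuous. Given $0<s<1$, let $s_\star(\kappa)$ tend to $s$ from below in
\eqref{eq:lower} and from above in \eqref{eq:upper}. This proves the spherical
statement. The binary statement follows in the same way, with $s=1-2\delta$,
after division by $\ln2$.
\end{proof}

\end{document}
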